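# A weakly nonlinear d'Alembert formula for non-decaying initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct and justify a weakly nonlinear solution of the regularised Boussinesq equation for all initial data whose linear d'Alembert solution is bounded together with its derivatives. No decay, periodicity or mean value is assumed. The leading term is a sum of two solutions of uncoupled Korteweg–de Vries equations, each displaced by an explicit integral of the initial profile of the other. We give the first correction, continue the expansion to every order, and prove error estimates that are uniform on the whole line on the Korteweg–de Vries time scale. For nondegenerate data we also find the exact order of the error caused by omitting the displacements. The results extend to the Fermi–Pasta–Ulam chain.

## 1. Introduction

Boussinesq-type equations describe long waves travelling in both directions in shallow water, lattices and elastic waveguides. We study the regularised equation

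$$f_{tt}-f_{xx}=\epsilon\left[\tfrac12(f^2)_{xx}+f_{ttxx}\right],\qquad 0<\epsilon\ll1. \tag{1}$$

For decaying data and $t=O(\epsilon^{-1})$, solutions of (1) and of related systems are close to a sum of two Korteweg–de Vries (KdV) waves [1, 2, 3].

Khusnutdinova and Moore [4] formally derived an explicit first correction, which extends d'Alembert's formula. They assume that both waves decay rapidly, so that in particular the initial velocity has zero integral. Rigorous $O(\epsilon^2)$ estimates are due to Wayne and Wright [5] for data in weighted Sobolev spaces, and to Khusnutdinova, Moore and Pelinovsky [6] for periodic data. Both papers use linearised KdV equations for the correction, and [6] absorbs a nonzero mean into the wave speed. The loss of accuracy for less localised data is studied in [7, 8]. Recent work on related models lowers the regularity or lengthens the time interval within $L^2$-based Sobolev spaces [9, 10, 11].

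In all these settings one wave has an average along the characteristics of the other. A general bounded wave has none. We show that no assumption at infinity other than boundedness is needed. Let $A_0(x-t)+B_0(x+t)$ be the linear solution, and let $A,B$ be the KdV evolutions of $A_0,B_0$. Then, uniformly for $x\in\mathbb R$ and $0\le t\le T_0/\epsilon$,

$$f=A\left(x-t-\frac\epsilon4\int_{x-t}^{x+t}B_0\,dy,\ \epsilon t\right)+B\left(x+t+\frac\epsilon4\int_{x-t}^{x+t}A_0\,dy,\ \epsilon t\right)+O(\epsilon). \tag{2}$$

The two shifts can be of order one. We also obtain a formula with error $O(\epsilon^2)$, and approximations with error $O(\epsilon^n)$ for every $n$. Bores, almost periodic waves and bounded random waves are all covered. To our knowledge, even (2) has not been established before for general bounded data.

Phase shifts proportional to the integral of the opposite wave are classical in the formal theory of solitary wave collisions [12, 13], and a renormalisation in the manner of [14] was proposed in [4]. We take that idea from these works, and the first-order system below from [1, 5]. Our contribution is to carry out the expansion without averaging and to prove its validity. Global existence of $A$ and $B$ is a recent theorem of Wang [15].

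Section 2 derives the solution and states the main theorem, whose proof is completed in Sections 3 and 4. Section 5 determines when the shifts may be omitted. Section 6 contains examples, Section 7 treats the Fermi–Pasta–Ulam chain, and Section 8 concludes.

## 2. Weakly nonlinear solution

### 2.1. The initial-value problem

Let $C_b^\infty$ denote the real smooth functions on $\mathbb R$ that are bounded with all their derivatives. We solve (1) with

$$f|_{t=0}=F=F^0+\epsilon F^1,\qquad f_t|_{t=0}=W_x,\qquad W=W^0+\epsilon W^1, \tag{3}$$

where $F^j,W^j\in C_b^\infty$. The functions $F^1,W^1$ may depend on $\epsilon$ if their bounds are uniform. Put $T=\epsilon t$, $A_0=\frac12(F^0-W^0)$ and $B_0=\frac12(F^0+W^0)$. Let $A,B$ solve

$$A_T+\tfrac12AA'+\tfrac12A'''=0,\qquad B_T-\tfrac12BB'-\tfrac12B'''=0 \tag{4}$$

with data $A_0,B_0$. A prime denotes differentiation in the first argument.

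By [15, Theorem 1.1], the KdV equation has a unique solution in $C^\infty(\mathbb R;C_b^\infty)$ for every datum in $C_b^\infty$. This is our only use of [15]. The arguments below apply on any interval $[0,T_0]$ on which $A,B$ and their derivatives are bounded.

Fix $T_0>0$ and let $S=\mathbb R\times[0,T_0/\epsilon]$. In the construction, $g=O(\epsilon^n)$ means that each $\partial_x^kg$, $k\ge0$, is continuous and bounded by $C_k\epsilon^n$ on $S$.

The operator $\Lambda=(1-\epsilon\partial_x^2)^{-1/2}$ is convolution with the even probability density $K_0(|x|/\sqrt\epsilon)/(\pi\sqrt\epsilon)$, where $K_0$ is the modified Bessel function. On $O(1)$ functions, Taylor's theorem gives

$$\Lambda=1+\tfrac\epsilon2\partial_x^2+\tfrac{3\epsilon^2}8\partial_x^4+O(\epsilon^3),\qquad \Lambda^{-1}=(1-\epsilon\partial_x^2)\Lambda=1-\tfrac\epsilon2\partial_x^2+O(\epsilon^2).$$

The function $f=p+q$ solves (1), (3) if the residuals

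$$R=p_t+\Lambda\partial_x\left(p+\tfrac\epsilon4f^2\right),\qquad \bar R=q_t-\Lambda\partial_x\left(q+\tfrac\epsilon4f^2\right)$$

vanish and

$$p|_{t=0}=\tfrac12(F-\Lambda^{-1}W),\qquad q|_{t=0}=\tfrac12(F+\Lambda^{-1}W). \tag{5}$$

Write $D=\partial_t+\partial_x$ and $\bar D=\partial_t-\partial_x$. The reflection $x\mapsto-x$ interchanges $(p,A,D,R)$ with $(q,B,\bar D,\bar R)$. Our constructions respect this symmetry, so we give the calculations for $R$ only.

### 2.2. Strained characteristic variables

Call $U(y,T)$ a *conserved density* if $U_T=J'$, where $U$, $J$ and all their $y$-derivatives are continuous and bounded uniformly in $\epsilon$. Its potential

$$\hat U(y,T)=\int_0^yU(z,0)\,dz+\int_0^TJ(y,\tau)\,d\tau$$

satisfies $\hat U'=U$ and $\hat U_T=J$. By (4), the functions $A$, $B$ and $B^2$ are conserved densities, with $J$ equal respectively to

$$-\tfrac14A^2-\tfrac12A'',\qquad \tfrac14B^2+\tfrac12B'',\qquad \tfrac13B^3+BB''-\tfrac12(B')^2.$$

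Define $\xi(x,t)$ and $\eta(x,t)$ by

$$x-t=\xi+\tfrac\epsilon4\big[\hat B(\eta,T)-\hat B(\xi,0)\big],\qquad x+t=\eta+\tfrac\epsilon4\big[\hat A(\xi,T)-\hat A(\eta,0)\big]. \tag{6}$$

The potentials are uniformly Lipschitz. For small $\epsilon$, the contraction principle and the implicit function theorem therefore give a unique smooth solution, with $\xi=\eta=x$ at $t=0$. Differentiating (6) shows that

$$\xi_x-1,\quad \eta_x-1,\quad D\xi,\quad \bar D\eta\qquad\text{are all } O(\epsilon). \tag{7}$$

Both brackets in (6) are bounded by $C(1+|\eta-\xi|)$. Subtracting the equations gives $|\eta-\xi|\le C/\epsilon$ on $S$, so $\xi-(x-t)$ and $\eta-(x+t)$ are bounded. Up to bounded terms, the brackets are then $\int_{x-t}^{x+t}B_0$ and $-\int_{x-t}^{x+t}A_0$. With (7), this yields

$$\xi=x-t-\theta_B+O(\epsilon),\qquad \eta=x+t+\theta_A+O(\epsilon), \tag{8}$$

where

$$\theta_A=\frac\epsilon4\int_{x-t}^{x+t}A_0\,dy,\qquad \theta_B=\frac\epsilon4\int_{x-t}^{x+t}B_0\,dy.$$

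From now on, $A$ and $B$ without arguments mean $A(\xi,T)$ and $B(\eta,T)$.

### 2.3. Nonsecular terms

Call $r=O(1)$ *right-going* if $Dr=O(\epsilon)$, and $s=O(1)$ *left-going* if $\bar Ds=O(\epsilon)$. Each class is closed under products and under $\partial_x$.

For $O(1)$ functions, write $g\simeq\tilde g$ if $g-\tilde g=Dh+O(\epsilon)$ for some $h=O(1)$. This relation is preserved by $\partial_x$. For terms in $\bar R$ it is defined using $\bar D$.

Such terms can be removed from a residual. If $R=\epsilon^{n+1}g$ with $g=Dh+O(\epsilon)$, then replacing $p$ by $p-\epsilon^{n+1}h$ makes $R=O(\epsilon^{n+2})$, and changes $\bar R$ only by $O(\epsilon^{n+2})$.

The next lemma takes the place of averaging.

**Lemma 1.** *Let $r$ be right-going.*

*(i) If $s$ is left-going, then $rs_x\simeq0$.*

*(ii) If $U$ is a conserved density, then $r\,U(\eta,T)\simeq r\,U(\xi+2t,0)$.*

*Proof.* Part (i) follows from $D(rs)=2rs_x+O(\epsilon)$.

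For (ii), put $s=\hat U(\eta,T)-\hat U(\xi+2t,0)$. This function is bounded, because $\eta-\xi-2t$ is bounded. By (7),

$$\bar D(\xi+2t)=D\xi-2\xi_x+2=O(\epsilon).$$

Hence $s$ is left-going, and $s_x=U(\eta,T)-U(\xi+2t,0)+O(\epsilon)$. Now apply (i). ∎

We call $(p,q)$ an *approximation of order $n$* if

- $p=A+O(\epsilon)$ and $q=B+O(\epsilon)$;
- $R$ and $\bar R$ are $O(\epsilon^{n+1})$;
- the conditions (5) hold up to $O(\epsilon^n)$.

### 2.4. The leading order

Put $a=\xi_xA=\partial_x\hat A(\xi,T)$ and $b=\eta_xB=\partial_x\hat B(\eta,T)$, and take

$$p_1=a-\tfrac\epsilon8b^2,\qquad q_1=b-\tfrac\epsilon8a^2.$$

Let $\beta=B_0(\xi)$ and $\gamma=\beta-B$. Applying $\partial_x$ and $D$ to the first equation in (6) gives

$$(1-\tfrac\epsilon4\beta)\xi_x=1-\tfrac\epsilon4b,\qquad (1-\tfrac\epsilon4\beta)D\xi=-\tfrac\epsilon4(2b+\bar D\hat B). \tag{9}$$

Since $\bar D\hat B=O(\epsilon)$, these equations and their reflections imply

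$$\xi_x=1+\tfrac\epsilon4\gamma+O(\epsilon^2),\qquad D\xi=-\tfrac\epsilon2B+O(\epsilon^2),\qquad \bar D\eta=\tfrac\epsilon2A+O(\epsilon^2). \tag{10}$$

Thus $\bar D\hat B=\epsilon N+O(\epsilon^2)$, where $N=\frac12AB+\frac14B^2+\frac12B''$. Dividing the equations in (9), we find

$$D\xi=-\xi_x\left[\tfrac\epsilon2b+\epsilon^2\left(\tfrac18B^2+\tfrac14N\right)\right]+O(\epsilon^3).$$

Consequently

$$Da=-\partial_x\left[\tfrac\epsilon2ab+\epsilon\left(\tfrac14A^2+\tfrac12A''\right)+\epsilon^2A\left(\tfrac18B^2+\tfrac14N\right)\right]+O(\epsilon^3),$$

$$D(b^2)=2(b^2)_x+2\epsilon BN_x+O(\epsilon^2).$$

We substitute these into

$$R=Dp+\partial_x\left[\tfrac\epsilon2p_{xx}+\tfrac\epsilon4f^2+\epsilon^2\left(\tfrac38p_{xxxx}+\tfrac18(f^2)_{xx}\right)\right]+O(\epsilon^3).$$

The terms $\epsilon ab$ and $\epsilon b^2$ cancel. By (10), the remaining first-order terms under $\partial_x$ are

$$\tfrac\epsilon4(a^2-A^2)+\tfrac\epsilon2(a_{xx}-A'')=\tfrac{\epsilon^2}8\left(\gamma A^2+3\gamma A''+3\gamma_xA'+\gamma_{xx}A\right)+O(\epsilon^3).$$

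Therefore $R(p_1,q_1)=\epsilon^2g_1$, where

$$\begin{aligned}g_1=\partial_x\Big[&\tfrac18\left(\gamma A^2+3\gamma A''+3\gamma_xA'+\gamma_{xx}A\right)-A\left(\tfrac18B^2+\tfrac14N\right)-\tfrac1{16}(B^2)_{xx}\\&-\tfrac1{16}(A+B)(A^2+B^2)+\tfrac38A''''+\tfrac18\big((A+B)^2\big)_{xx}\Big]-\tfrac14BN_x+O(\epsilon).\end{aligned} \tag{11}$$

In particular, $(p_1,q_1)$ is an approximation of order one.

### 2.5. The first correction

By Lemma 1(i), we may discard from the bracket in (11) the term $B^3$ and all terms containing a derivative of $B$. Moreover,

$$BN_x=\tfrac12A'B^2+\tfrac14A(B^2)'+\left(\tfrac16B^3+\tfrac12BB''-\tfrac14(B')^2\right)'+O(\epsilon)\simeq\tfrac12(AB^2)_x.$$

Collecting what remains, we obtain $g_1\simeq\partial_xH[B]$, where

$$\begin{aligned}H[Z]={}&\tfrac38A''''+\tfrac18(A^2)''-\tfrac1{16}A^3+\tfrac18\left(\beta A^2+3\beta A''+3\beta'A'+\beta''A\right)\\&-\tfrac1{16}Z(5A^2+2A'')-\tfrac38Z^2A.\end{aligned} \tag{12}$$

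Let $\bar H[Z]$ be the same expression with $A$ replaced by $B$ and $\beta$ by $A_0(\eta)$. Introduce the linearised KdV operators

$$L\phi=\phi_T+\tfrac12(A\phi)'+\tfrac12\phi''',\qquad \bar L\psi=\psi_T-\tfrac12(B\psi)'-\tfrac12\psi'''.$$

Suppose that we add $\epsilon^n\big(\phi(\xi,T),\psi(\eta,T)\big)$ to an approximation, where $n\ge1$ and $\phi,\psi,\phi_T,\psi_T$ are $O(1)$. Then $R$ changes by

$$\epsilon^n\left[D\phi+\tfrac\epsilon2\phi_{xxx}+\tfrac\epsilon2\big((A+B)(\phi+\psi)\big)_x\right]+O(\epsilon^{n+2}).$$

By (10), $D\phi=\epsilon\phi_T-\frac\epsilon2B\phi'+O(\epsilon^2)$, so the terms $B\phi'$ cancel. Lemma 1(i) gives $B_x\phi\simeq0$ and $(B\psi)_x\simeq0$. The changes in the two residuals thus satisfy

$$\epsilon^{-n-1}\Delta R\simeq L\phi+\tfrac12(A\psi)_x,\qquad \epsilon^{-n-1}\Delta\bar R\simeq\bar L\psi-\tfrac12(B\phi)_x. \tag{13}$$

For non-decaying waves the coupling terms in (13) cannot be discarded. If $\phi$ and $\psi$ are conserved densities, however, Lemma 1(ii) expresses these terms through the initial data.

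Take $n=1$. The conditions (5) require the initial values

$$\phi_0=\tfrac12(F^1-W^1)+\tfrac14W^0_{xx}+\tfrac18B_0^2,\qquad \psi_0=\tfrac12(F^1+W^1)-\tfrac14W^0_{xx}+\tfrac18A_0^2. \tag{14}$$

With these data, define $\phi(\xi,T)$ and $\psi(\eta,T)$ by the uncoupled equations

$$\begin{aligned}L\phi&=-\partial_\xi\left\{H\big[B_0(\xi+2T/\epsilon)\big]+\tfrac12A\,\psi_0(\xi+2T/\epsilon)\right\},\\ \bar L\psi&=\partial_\eta\left\{\bar H\big[A_0(\eta-2T/\epsilon)\big]+\tfrac12B\,\phi_0(\eta-2T/\epsilon)\right\}.\end{aligned} \tag{15}$$

Lemma 2 below bounds $\phi,\psi$ and their spatial derivatives uniformly in $\epsilon$. They are conserved densities because (15) is in divergence form.

Apply Lemma 1(ii) to $B$, $B^2$ and $\psi$. Since $\partial_\xi=\xi_x^{-1}\partial_x$ at fixed $T$, we get

$$g_1+L\phi+\tfrac12(A\psi)_x\simeq0.$$

Removing this term and its reflection as in Section 2.3 gives an approximation of order two,

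$$(p_2,q_2)=(p_1+\epsilon\phi,\ q_1+\epsilon\psi)+O(\epsilon^2).$$

Adding its components and using (10), we arrive at the weakly nonlinear solution

$$f=A+B+\epsilon\left[-\tfrac12AB+\tfrac14\big(B_0(\xi)A+A_0(\eta)B\big)-\tfrac18(A^2+B^2)+\phi+\psi\right]+O(\epsilon^2), \tag{16}$$

with $\xi,\eta$ given by (6). Its validity is our main result.

**Theorem 1.** *Let the data be as in (3), and fix $T_0>0$ and integers $k\ge0$, $n\ge1$. There are $\epsilon_0,C>0$ such that, for $0<\epsilon\le\epsilon_0$, the problem (1), (3) has a unique solution $f\in C^2([0,T_0/\epsilon];C_b^\infty)$. In the norm of $C_b^k(\mathbb R)$, uniformly for $0\le t\le T_0/\epsilon$:*

*(a) the error in (2) is at most $C\epsilon$;*

*(b) the error in (16) is at most $C\epsilon^2$;*

*(c) $\|f-p_n-q_n\|\le C\epsilon^n$, where $(p_n,q_n)$ is the approximation of order $n$ constructed in Section 3. Apart from (4), the only evolution equations solved in that construction are scalar linear equations for $L$ and $\bar L$.*

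## 3. Higher-order corrections

The forcing in (15) oscillates rapidly in $T$, so we need a bound that involves no time derivative of the forcing.

**Lemma 2.** *Let $\phi_0\in C_b^\infty$, and let $g$ and all its $\xi$-derivatives be bounded and continuous on $\mathbb R\times[0,T_0]$. Then $L\phi=g$, $\phi|_{T=0}=\phi_0$ has a unique solution such that $\phi$, $\phi_T$ and all their $\xi$-derivatives are bounded and continuous. Each bound depends only on $T_0$ and on the suprema of finitely many $\xi$-derivatives of $A$, $g$ and $\phi_0$. The same holds for $\bar L$.*

*Proof.* First let $\phi_0$ and $g$ be supported in $|\xi|\le1$. We use weighted energy estimates as in [16]. Put $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $M_{j,k}=\|\langle\xi\rangle^j\partial_\xi^k\phi\|_{L^2}$.

The operator $A\partial_\xi+\partial_\xi^3$ is skew-symmetric up to multiplication by a bounded function. Its commutator with $\langle\xi\rangle^j$ has order two, with coefficients bounded by $C\langle\xi\rangle^{j-1}$. Hence

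$$\frac{dM_{j,k}}{dT}\le C\sum_{l\le k}M_{j,l}+C\sum_{l\le k+2}M_{j-1,l}+\|\langle\xi\rangle^j\partial_\xi^kg\|_{L^2},$$

where the second sum is absent for $j=0$.

The case $j=0$ gives a solution in every $H^k$ by the usual energy method. Induction on $j$ and Gronwall's inequality then bound every $M_{j,k}$. To justify the induction step, use the bounded weight $\langle\xi\rangle^j\langle\delta\xi\rangle^{-j}$ and let $\delta\to0$. Sobolev's inequality gives $|\partial_\xi^k\phi|\le C_k\langle\xi\rangle^{-2}$.

For general data, decompose $\phi_0$ and $g$ using a partition of unity $\chi(\xi-i)$, $i\in\mathbb Z$. The constants above are unchanged by translating $A$. The $i$th solution therefore has $k$th derivative bounded by $C_k\langle\xi-i\rangle^{-2}$, and the sum over $i$ is the required solution. The equation bounds $\phi_T$.

The same estimates give Schwartz solutions of the backward adjoint equation with arbitrary final data in $C_c^\infty$. Pairing with these solutions proves uniqueness. ∎

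Now suppose that $(p_n,q_n)$ is an approximation of order $n$, with residuals $\epsilon^{n+1}g$ and $\epsilon^{n+1}\bar g$. Let $\epsilon^n(d,\bar d)$ be the exact data (5) minus its initial data.

By (7), at fixed $T$ any $O(1)$ function can be regarded as a function of $\xi$, or of $\eta$, with uniformly bounded derivatives. Using Lemma 2, solve first

$$L\phi^{(1)}=-g,\qquad \bar L\psi^{(1)}=-\bar g$$

with data $d,\bar d$. Then solve

$$L\phi^{(2)}=-\tfrac12\partial_\xi\big(A\psi^{(1)}\big),\qquad \bar L\psi^{(2)}=\tfrac12\partial_\eta\big(B\phi^{(1)}\big)$$

with zero data.

Add $\epsilon^n(\phi^{(1)}+\phi^{(2)},\psi^{(1)}+\psi^{(2)})$ to $(p_n,q_n)$. The conditions (5) now hold exactly, and (13) gives

$$\epsilon^{-n-1}R\simeq\tfrac12\big(A\psi^{(2)}\big)_x,\qquad \epsilon^{-n-1}\bar R\simeq-\tfrac12\big(B\phi^{(2)}\big)_x.$$

The functions $\phi^{(2)},\psi^{(2)}$ are conserved densities that vanish initially. By Lemma 1(ii), both right-hand sides are $\simeq0$. Removing them changes $(p,q)$ by $O(\epsilon^{n+1})$ and gives an approximation of order $n+1$.

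Approximations of every order therefore exist, and

$$(p_{n+1},q_{n+1})-(p_n,q_n)=O(\epsilon^n). \tag{17}$$

## 4. Error estimates

We write (1), (3) as

$$f_t=w_x,\qquad (1-\epsilon\partial_x^2)w_t=\left(f+\tfrac\epsilon2f^2\right)_x,\qquad (f,w)|_{t=0}=(F,W). \tag{18}$$

The operator $\Lambda^2$ has kernel $e^{-|x|/\sqrt\epsilon}/(2\sqrt\epsilon)$, and $\epsilon\Lambda^2\partial_x^2=\Lambda^2-1$. For fixed $\epsilon$, (18) is thus an ordinary differential equation in each space $C_b^k\times C_b^{k+1}$. Since $\|f^2\|_{C_b^k}\le C\|f\|_\infty\|f\|_{C_b^k}$, its local solution continues in all these spaces as long as $f$ is bounded. Uniqueness for (1) follows because $f_{tt}=\Lambda^2\partial_x^2(f+\frac\epsilon2f^2)$ is an ordinary differential equation in $C_b^0$.

Take $n\ge2$, and put $f_n=p_n+q_n$ and $w_n=\Lambda(q_n-p_n)$. Their residuals in (18) are $R+\bar R$ and $\Lambda^{-1}(\bar R-R)$. The errors $\rho=f-f_n$ and $\omega=w-w_n$ are initially $O(\epsilon^n)$.

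Write $\rho_j=\partial_x^j\rho$, $\omega_j=\partial_x^j\omega$ and $c=1+\epsilon f_n$. Then $c\ge\frac12$ for small $\epsilon$, $c_t=O(\epsilon)$, and

$$\partial_t\rho_j=\omega_{j+1}+e_j,\qquad (1-\epsilon\partial_x^2)\partial_t\omega_j=(c\rho_j+\epsilon Q_j)_x+z_j+\tilde e_j. \tag{19}$$

Here $e_j,\tilde e_j=O(\epsilon^{n+1})$ and $Q_j=\frac12\partial_x^j(\rho^2)$. The commutator term satisfies

$$z_j=\partial_x\big[\partial_x^j(c\rho)-c\rho_j\big],\qquad |z_j|\le C\epsilon\sum_{i\le j}|\rho_i|.$$

The total energy may be infinite, so we localise it on the length scale $1/\epsilon$ covered by the waves. For $y\in\mathbb R$, let $m=\operatorname{sech}\epsilon(x-y)$. Then $|m_x|\le\epsilon m$ and $\int m\,dx=\pi/\epsilon$. Let $\|\cdot\|_m$ be the norm of $L^2(m\,dx)$. For $k\ge1$, set

$$E(t,y)=\frac12\sum_{j=0}^k\int m\left(c\rho_j^2+\omega_j^2+\epsilon\omega_{j+1}^2\right)dx,\qquad \mathcal E(t)=\sup_yE(t,y).$$

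The function $\mathcal E$ is continuous, and $\mathcal E(0)\le C\epsilon^{2n-1}$. Sobolev's inequality on unit intervals gives $\|\rho\|_{C_b^{k-1}}\le C\mathcal E^{1/2}$. Each product in $Q_j$, $j\le k$, has a factor with at most $k-1$ derivatives. Hence, as long as $\mathcal E\le\epsilon$,

$$\|Q_j\|_m\le C\epsilon^{1/2}E^{1/2}. \tag{20}$$

Equations (19) give the identity

$$\begin{aligned}\tfrac12\partial_t\left(c\rho_j^2+\omega_j^2+\epsilon\omega_{j+1}^2\right)={}&(\omega_j\Pi_j)_x+\tfrac12c_t\rho_j^2-\epsilon Q_j\omega_{j+1}\\&+\omega_jz_j+c\rho_je_j+\omega_j\tilde e_j,\end{aligned}$$

where

$$\Pi_j=c\rho_j+\epsilon Q_j+\epsilon\partial_t\omega_{j+1}=\Lambda^2(c\rho_j+\epsilon Q_j)+\epsilon\Lambda^2\partial_x(z_j+\tilde e_j).$$

Since $m(x)/m(x')\le e^{\epsilon|x-x'|}$, the explicit kernels show that $\Lambda^2$ and $\sqrt\epsilon\,\Lambda^2\partial_x$ are bounded in $\|\cdot\|_m$, uniformly for small $\epsilon$. Also $\|e_j\|_m+\|\tilde e_j\|_m\le C\epsilon^{n+1/2}$. Thus

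$$\|\Pi_j\|_m\le C\left(E^{1/2}+\epsilon^{n+1/2}\right).$$

Multiply the identity by $m$ and integrate. The flux term gains a factor $\epsilon$ from $m_x$. The term $\epsilon Q_j\omega_{j+1}$ contributes at most $C\epsilon E$, by (20). Altogether,

$$\partial_tE\le C\epsilon E+C\epsilon^{n+1/2}E^{1/2}, \tag{21}$$

with $C$ independent of $y$.

Gronwall's inequality gives $\mathcal E\le C\epsilon^{2n-1}$ for $t\le T_0/\epsilon$, as long as the solution exists and $\mathcal E\le\epsilon$. For $n\ge2$ and small $\epsilon$, this bound is less than $\epsilon/2$. By continuity and the continuation criterion, the solution exists on all of $S$, and

$$\|f-f_n\|_{C_b^{k-1}}\le C\epsilon^{n-1/2}.$$

Apply this with $n+1$ and $k+1$ in place of $n$ and $k$, and use (17). This proves Theorem 1(c) for all $n\ge1$. Part (b) is the case $n=2$. Part (a) follows from the case $n=1$ and (8). ∎

## 5. Accuracy of the unshifted formula

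The usual leading-order approximation, which is also the leading term in [4], has the error

$$e(\epsilon)=\sup_S\big|f-A(x-t,T)-B(x+t,T)\big|.$$

We compare it with a quantity computed directly from the data:

$$\mu(\epsilon)=\epsilon\sup_{|I|\le1/\epsilon}\left(\Big|\int_IA_0\Big|+\Big|\int_IB_0\Big|\right),$$

where $I$ runs over intervals.

Call a function $U$ *nondegenerate* if there are $\ell,c_0>0$ such that every interval of length $\ell$ contains a point where $|U'|\ge c_0$. Every nonconstant almost periodic function in $C_b^\infty$ has this property.

**Theorem 2.** *For small $\epsilon$, $e\le C(\mu+\epsilon)$. If $A_0$ and $B_0$ are nondegenerate, then also $\mu\le C(e+\epsilon)$.*

*Proof.* Put $y=x-t$ and $z=x+t$. By Theorem 1(a), $e$ differs by at most $C\epsilon$ from the supremum of

$$\big|A(y-\theta_B,T)-A(y,T)+B(z+\theta_A,T)-B(z,T)\big|. \tag{22}$$

Cutting $[y,z]$ into $\lceil2T_0\rceil$ pieces shows that $|\theta_A|+|\theta_B|\le C\mu$. This proves the first bound.

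For the second, enlarge $\ell$ so that every interval of length $\ell$ also contains a point where $|A_0'|\le c_0/4$. This is possible by the mean value theorem, since $A_0$ is bounded. For $|\theta|\le\frac12\|B_0\|_\infty T$,

$$\big|A(y-\theta,T)-A(y,T)+\theta A_0'(y)\big|\le CT|\theta|.$$

Hence there is $T_1\in(0,T_0]$ with the following property. For $T\le T_1$ and such $\theta$, the function $A(\cdot-\theta,T)-A(\cdot,T)$ has oscillation at least $c_0|\theta|/2$ on every interval of length $\ell$.

Take $I=[y_0,z]$ with $|I|\le T_1/\epsilon$. Keep $z$ fixed and let $y$ run through $[y_0-\ell,y_0]$. For small $\epsilon$ these points have $T\le T_1$, and $T,\theta_A,\theta_B$ vary by at most $C\epsilon$. The terms involving $B$ in (22) are therefore constant up to $C\epsilon$. It follows that

$$\frac{c_0}2\cdot\frac\epsilon4\Big|\int_IB_0\Big|\le2e+C\epsilon.$$

Reflection gives the same bound for $A_0$. Any interval of length at most $1/\epsilon$ splits into $\lceil1/T_1\rceil$ intervals of the kind just treated, and the claim follows. ∎

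For nondegenerate data, the unshifted formula therefore converges if and only if the averages of $A_0$ and $B_0$ over long intervals tend to zero uniformly. It has error $O(\epsilon)$ if and only if both functions have bounded primitives. Formula (2) needs neither condition.

## 6. Examples

### 6.1. Localised initial conditions

For Schwartz $F^j,W^j$, the potentials $\hat A,\hat B$ are bounded. Expanding (16) about $x\mp t$ then produces the interaction term

$$-\tfrac\epsilon4\big(2AB+A'\hat B+B'\hat A\big)$$

found in [4].

The exact solitary wave

$$f=3\kappa^2v^2\operatorname{sech}^2\tfrac\kappa2(x-vt),\qquad v=(1-\epsilon\kappa^2)^{-1/2},$$

provides a check on the coefficients. Here $W=-vF$, $B=0$ and $A=3\kappa^2\operatorname{sech}^2\frac\kappa2(\xi-\frac12\kappa^2T)$. Up to $O(\epsilon)$, (14) gives $\phi_0=\kappa^2A_0+\frac18A_0^2$ and $\psi_0=0$. From $(A')^2=\kappa^2A^2-\frac13A^3$ we find

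$$H[0]=\tfrac38\kappa^4A-\tfrac7{16}\kappa^2A^2+\tfrac1{24}A^3,\qquad \phi=\kappa^2A+\tfrac18A^2-\tfrac38\kappa^4TA'.$$

Formula (16) becomes $A+\epsilon(\kappa^2A-\frac38\kappa^4TA')+O(\epsilon^2)$, which is the Taylor expansion of the exact wave.

### 6.2. Initial velocity with nonzero integral

Let $F$ and $V=f_t|_{t=0}$ be Schwartz functions independent of $\epsilon$, with $\int V=M\ne0$. This case is excluded in [4, 5]. Take $W=\int_{-\infty}^xV$. Up to integrable terms, $A_0$ and $B_0$ are steps of heights $-M/2$ and $M/2$.

Put $\lambda=\max(x+t,0)-\max(x-t,0)$. In the supremum norm, (2) reduces to

$$f=A\left(x-t-\tfrac18\epsilon M\lambda,\ T\right)+B\left(x+t-\tfrac18\epsilon M\lambda,\ T\right)+O(\epsilon).$$

Near $x=t$ we have $\lambda=2t+O(1)$. The right-going bore thus lies a distance $MT/4$ from the position given by the unshifted formula, up to $O(\epsilon)$.

### 6.3. Almost periodic initial conditions

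For $0<\nu<1$, take the zero-mean profiles

$$A_0(x)=B_0(x)=\sum_{j\ge0}2^{-\nu j}\cos(2^{-j}x).$$

If $|I|\le1/\epsilon$, then

$$\Big|\int_IA_0\Big|\le\sum_j2^{-\nu j}\min(\epsilon^{-1},2^{j+1})\le C\epsilon^{\nu-1}.$$

Conversely, the function $x\mapsto\int_x^{x+\pi2^j}A_0$ has a Fourier coefficient of modulus $2^{(1-\nu)j}$, so its supremum is at least that large. Choosing the largest $j$ with $\pi2^j\le1/\epsilon$ shows that $\mu\asymp\epsilon^\nu$.

By Theorem 2, the unshifted formula has error of exact order $\epsilon^\nu$, where $\nu$ can be arbitrarily small. For the same data, the errors of (2) and (16) are $O(\epsilon)$ and $O(\epsilon^2)$.

## 7. The Fermi–Pasta–Ulam chain

Consider the chain

$$\ddot u_i=\sigma(u_{i+1})-2\sigma(u_i)+\sigma(u_{i-1}),\qquad \sigma(u)=u+\tfrac12u^2,$$

whose KdV limit for localised data was justified in [17]. Put $\delta=\sqrt{12\epsilon}$, and now let $\Lambda$ denote the average over $[x-\delta/2,x+\delta/2]$. Then $\nabla=\Lambda\partial_x$ is the central difference quotient. The functions $u_i(\tau)=\epsilon f(i\delta,\delta\tau)$ solve the chain whenever

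$$f_t=\nabla w,\qquad w_t=\nabla\left(f+\tfrac\epsilon2f^2\right),\qquad (f,w)|_{t=0}=(F,W). \tag{23}$$

With $f=p+q$ and $w=q-p$, this system is again $R=\bar R=0$. The operator $\Lambda$ now has the expansion $1+\frac\epsilon2\partial_x^2+\frac{3\epsilon^2}{40}\partial_x^4+O(\epsilon^3)$, and $\Lambda^{-1}W$ in (5) is replaced by $W$. Sections 2 and 3 apply with two changes:

- the coefficient of $A''''$ in (12) becomes $\frac3{40}$;
- the terms $W^0_{xx}$ disappear from (14).

System (23) is an ordinary differential equation in $C_b^k\times C_b^k$. In Section 4, take $w_n=q_n-p_n$ and omit $\epsilon\omega_{j+1}^2$ from $E$. Since $\nabla$ is skew-symmetric and $|m(x\pm\delta/2)-m(x)|\le C\epsilon\delta\,m(x)$, we have

$$\Big|\int m\big(c\rho_j\nabla\omega_j+\omega_j\nabla(c\rho_j)\big)\,dx\Big|\le C\epsilon E.$$

The term $z_j$ becomes $\Lambda z_j$, with the same weighted bound. By (20), the nonlinear term satisfies

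$$\epsilon\|\nabla Q_j\|_m\le C\epsilon^{1/2}\|Q_j\|_m\le C\epsilon E^{1/2}.$$

This gives (21) again. With the two changes above, Theorems 1 and 2 therefore hold for (23).

## 8. Conclusion

The weakly nonlinear d'Alembert formula extends to all smooth bounded waves once the characteristics are strained as in (6). The expansion is valid to every order on the whole line, and each step requires only scalar equations. Conservation laws take the place of decay: by Lemma 1, the accumulated effect of a conserved density on the opposite wave is determined by its initial values. For nondegenerate data, Theorem 2 shows exactly when the straining can be omitted.

The results concern smooth data and times $t\le T_0/\epsilon$, with $T_0$ arbitrary but fixed. Longer time scales and the full water wave problem are not treated here.
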